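\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Infinitely many new families of\\ distance-regular graphs of diameter $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An antipodal distance-regular graph of diameter $3$ has two eigenvalues
$\theta>0>\tau$ besides its valency and $-1$. We prove that every positive real
number is the limit of $\theta/|\tau|$ along a sequence of such graphs with
antipodal classes of size $2$. In the families known so far, the positive limits
are integers or their reciprocals. This gives infinitely many new infinite
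families of intersection arrays, and of parameters of strongly regular graphs.
It also shows that the redundancy of real equiangular tight frames can approach
any real number $\ge1$. For classes of any odd prime size, we obtain infinitely
many integer limits. Finally, each ovoid of $Q^+(7,q)$ yields a distance-regular
graph with intersection array $\{q^4-1,q^4-q,1;1,q,q^4-1\}$, which is new for
odd $q$.
\end{abstract}

\section{Introduction}\label{s:intro}
Feasible intersection arrays of distance-regular (DR) graphs of diameter $3$ are
plentiful, but constructions are scarce \cite{BCN,vDKT}. Shi, Krotov and Sol\'e
\cite{SKS} realized the array $\{33,30,15;1,2,15\}$ by the coset graph of the
punctured dodecacode. This code belongs to a putative series of uniformly packed
codes \cite{BZZ}, and they asked about the larger members, which would give an
infinite family of new arrays. None has been found \cite{GKSS}. The recent
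infinite families of \cite{QXGK} have the arrays of known graphs. We do not
settle the series of \cite{BZZ}. We pursue the goal behind it, infinite families
of new arrays in diameter $3$, among the antipodal graphs.

An antipodal DR graph of diameter $3$ is an $r$-fold cover of a complete graph
$K_n$. It has three parameters $(n,r,c)$, and eigenvalues $n-1$, $\theta$, $-1$,
$\tau$ with $\theta|\tau|=n-1$. When $r$ is fixed and $n$ is large, the array is
determined to first order by $n$ and the \emph{ratio} $\theta/|\tau|$. So the
first existence question is which ratios occur in the limit. The case $r=2$ is
that of Taylor graphs. These are equivalent to regular two-graphs, and to real
equiangular tight frames (ETFs) of redundancy $1+\theta/|\tau|$. In all the
constructions that we know of \cite{BVM,FJ,FM}, the ratio accumulates only at
$0$, at $\infty$, at the integers and at their reciprocals. For a fixed odd $r$,
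the constructions known to us \cite{CGSZ,GH,KP} give only the limits $0$ and $1$.

In this paper, we show that for $r=2$ \emph{every} positive real number is a
limit of ratios. More precisely, for a set of pairs $(a,b)$ whose quotients
$a/b$ are dense in $(0,\infty)$, and for infinitely many $h$ for each pair,
there is a DR graph with intersection array
$$\{k,c,1;1,c,k\},\qquad k=(ha-1)(hb+1),\quad c=h^2ab/2 .$$
This is our main result (Theorem~\ref{th:main}). Each pair also gives an
infinite family of strongly regular graphs and of real ETFs. For every odd prime
$r$, the same method gives infinitely many infinite families with distinct
integer limits (Theorem~\ref{th:odd}).

The method is to glue small matrices with two eigenvalues by means of a Hadamard
matrix. Gluing the \emph{cliques} of a design in this way, with Hadamard
matrices or affine designs, goes back to Goethals and Seidel \cite{GS} and
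Wallis \cite{Wallis}. It was developed in \cite{FDF,Muz,FMT,FJ}. Cliques force
an integer limit, and we replace them by sparse signed graphs. The main
difficulty is to find such graphs with loops, and with orders that satisfy the
divisibility conditions.

Our last result is explicit. Covers with parameters $(q^4,q^3,q)$ are known for
even $q$ \cite{dCMM,dCF}, and come from the theory of the uniformly packed
Preparata codes. For odd $r$, the known covers with $n=rc$ have $r\le\sqrt n$
\cite{GH,KP}. We construct $(q^4,q^3,q)$-covers for all odd primes $q$ and all
prime powers $q\not\equiv1\pmod 3$ (Theorem~\ref{th:ovoid}). The smallest new
array is $\{80,78,1;1,3,80\}$, on $2187$ vertices.

Section~\ref{s:def} fixes the notation and states the results that we quote.
Section~\ref{s:blocks} contains the gluing construction and the matrices to be
glued. Section~\ref{s:graphs} constructs the graphs, and Section~\ref{s:concl}
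lists open problems.

\section{Definitions and notation}\label{s:def}
Our terminology on DR graphs and strongly regular graphs (SRGs) is that of
\cite{BCN,BVM}. We write $\nu(x)$ for the exponent of $2$ in $x$, and $\varphi$
for Euler's function.

\subsection{Graphs}
Let $n\ge3$, $r\ge2$ and $c\ge1$. An \emph{$(n,r,c)$-cover} is a graph whose
vertices are split into $n$ cocliques of size $r$, called \emph{fibres}, so that
any two fibres are joined by a perfect matching, and any two nonadjacent
vertices in different fibres have exactly $c$ common neighbors. By \cite{GH},
these are the antipodal DR graphs of diameter $3$. The intersection array is
$$\{n-1,(r-1)c,1;\,1,c,n-1\},$$
and $\theta>0>\tau$ are the roots of $X^2-(n-rc-2)X-(n-1)$.

We use the following case of the decomposition theorem of Barber, K\"uhn, Lo and
Osthus.

\begin{theorem}[\cite{BKLO}]\label{th:dec}
Let $F$ be a regular graph of degree $d\ge1$ with $e$ edges. There are
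$\gamma>0$ and $v_0$ with the following property. Suppose that a graph has
$v\ge v_0$ vertices, that its degrees are multiples of $d$ and at least
$(1-\gamma)v$, and that its number of edges is a multiple of $e$. Then its edge
set can be partitioned into copies of $F$.
\end{theorem}

\subsection{Matrices}
Let $p$ be a prime, $\zeta=e^{2\pi i/p}$, and let $\mu_p$ be the group generated
by $\zeta$. A matrix is \emph{flat} if its entries lie in $\mu_p\cup\{0\}$. A
\emph{weighing matrix} of \emph{weight} $w$ is a flat square matrix $W$ with
$WW^*=W^*W=wI$. It is a \emph{Hadamard matrix} if its weight equals its order.
Direct sums preserve the weight, and Kronecker products multiply weights. A
\emph{Seidel matrix} is a Hermitian matrix with zero diagonal and all other
entries in $\mu_p$. For $p=2$ these are the usual real notions.

\begin{lemma}\label{l:had}
Let $E$ and $Q$ be positive integers with $\gcd(Q,2pE)=1$. Every residue class
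modulo $Q$ contains infinitely many orders of Hadamard matrices that are
multiples of $E$.
\end{lemma}
\begin{proof}
Take a positive multiple $x$ of $E$ in the class. By Seberry's theorem
\cite{Seb}, there is a real Hadamard matrix of order $2^tx$ for all large $t$.
Taking $t$ divisible by $\varphi(Q)$ settles the case $p=2$. Let $p$ be odd. De
Launey and Dawson \cite{dLD} proved that if $y$ is the order of a real Hadamard
matrix, then for every sufficiently large odd prime power $q$ there is a
generalized Hadamard matrix of order $yq$ over the additive group of $\F_q$.
Take $y=2^tx$ and $q=p^u$ with $u$ a large multiple of $\varphi(Q)$, and apply a
nontrivial character to the entries.
\end{proof}

The next lemma is standard \cite{GH,CGSZ}.

\begin{lemma}\label{l:cover}
Let $S$ be a Seidel matrix of order $n$ with $S^2=\delta S+(n-1)I$, where
$\delta<n-2$ is an integer. Join $(x,\alpha)$ and $(y,\beta)$ in
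$\{1,\dots,n\}\times\mu_p$ when $\beta=\alpha S_{xy}$. The result is an
$(n,p,c)$-cover with $c=(n-2-\delta)/p$.
\end{lemma}
\begin{proof}
For $x\ne y$, the $n-2$ numbers $S_{xz}S_{zy}/S_{xy}$, $z\ne x,y$, have sum
$\delta$. The minimal polynomial of $\zeta$ is $1+X+\dots+X^{p-1}$. So every
element of $\mu_p\setminus\{1\}$ occurs among them equally often, say $c$ times,
and $1$ occurs $c+\delta$ times. The common neighbors of $(x,\alpha)$ and
$(y,\beta)$ correspond to the $z$ with $S_{xz}S_{zy}=\beta/\alpha$.
\end{proof}

\section{Blocks}\label{s:blocks}
Let $a,b$ be positive integers. An \emph{$(a,b)$-block} is a flat Hermitian
matrix $M$ with diagonal entries in $\{0,1\}$ such that
$$M^2=(a-b)M+abI .$$
An index $x$ with $M_{xx}=1$ is a \emph{loop}. Comparing diagonal entries shows
that
\begin{equation}\label{eq:row}
\text{row $x$ of $M$ has exactly $ab+(a-b)M_{xx}$ nonzero entries.}
\end{equation}

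\subsection{Gluing}
\begin{proposition}\label{p:glue}
Let $K$ be an $(a,b)$-block of order $n_0$ without loops, and let $L$ be an
$(a,b)$-block of order $n_1$ with $\ell\ge1$ loops. Let $h$ be the order of a
Hadamard matrix, put $v=hab+a-b$, and assume that
\begin{equation}\label{eq:div}
\ell\mid v\qquad\text{and}\qquad n_0\mid v\,(h-n_1/\ell).
\end{equation}
If $h$ is large enough in terms of $K$ and $L$, then there is a Seidel matrix of
order $hv$ with eigenvalues $ha-1$ and $-hb-1$, and there is an
$(hv,\,p,\,h^2ab/p)$-cover with $\theta=ha-1$ and $\tau=-hb-1$.
\end{proposition}
\begin{proof}
Let $V$ be a set of $v$ points. We first place copies of $K$ and $L$ on subsets
of $V$ so that every position $(x,y)\in V\times V$, diagonal or not, carries a
nonzero entry of exactly one copy.

\emph{Step 1: the copies of $L$.} Split $V$ into $v/\ell$ groups of size $\ell$.
We enlarge each group $B$ to a set $C_B$ of size $n_1$, keeping two properties:
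any two of the sets share at most one point, and no point lies in more than
$2n_1+1$ of them. Start with $C_B=B$ and add one point at a time. A point may be
added to $C_B$ unless it lies in a set that meets $C_B$, or already lies in
$2n_1+1$ sets. There are at most $n_1^2(2n_1+1)$ points of the first kind, and
at most $n_1v/(2n_1+1)<v/2$ of the second. So the process can be completed when
$v$ is large. Put a copy of $L$ on each $C_B$, with its loops on $B$. No
position is used twice, and every diagonal position is used.

\emph{Step 2: the copies of $K$.} Let $\Delta$ be the graph on $V$ formed by the
unused positions. Suppose that $x$ lies in $j_x$ of the sets $C_B$. It is a loop
in exactly one of them, so by \eqref{eq:row} its degree in $\Delta$ is
$$v-(j_xab+a-b)=(h-j_x)ab .$$
This differs from $v$ by a bounded amount. Since $\sum_xj_x=n_1v/\ell$, the
graph $\Delta$ has $\frac{ab}2\,v(h-n_1/\ell)$ edges. The nonzero entries of $K$
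form a regular graph $F$ of degree $ab$ with $\frac{ab}2\,n_0$ edges. By
\eqref{eq:div} and Theorem~\ref{th:dec}, the edges of $\Delta$ can be
partitioned into copies of $F$. Put a copy of $K$ on each of them. The point $x$
lies in $h-j_x$ copies of $K$, hence in exactly $h$ copies altogether.

\emph{Step 3: the large matrix.} For each $x$, assign the $h$ columns of a
Hadamard matrix bijectively to the $h$ copies $M$ containing $x$. Call them
$f_{x,M}$. Let $U$ be the square matrix of order $hv$ whose columns are the
vectors $e_x\otimes f_{x,M}$, where $e_x$ is the unit vector of $x$. Then
$UU^*=U^*U=hI$. Put
$$T=U\Big(\bigoplus_M M\Big)U^* .$$
This matrix is Hermitian, and $T^2=h(a-b)T+h^2abI$. Its $h\times h$ submatrix in
position $(x,y)$ is $\sum M_{xy}f_{x,M}f_{y,M}^*$, summed over the copies
containing $x$ and $y$. Exactly one term is nonzero. Hence all entries of $T$
lie in $\mu_p$, and the diagonal entries are $1$. So $S=T-I$ is a Seidel matrix
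with eigenvalues $ha-1$ and $-hb-1$. As $(ha-1)(hb+1)=hv-1$,
Lemma~\ref{l:cover} applies with $\delta=h(a-b)-2$.
\end{proof}

We call $(a,b)$ \emph{$p$-realizable} if the conclusion of
Proposition~\ref{p:glue} holds for infinitely many $h$. The ratios
$(ha-1)/(hb+1)$ of the resulting covers tend to $a/b$.

\subsection{Real blocks}
In this subsection $p=2$. The next lemma is the usual computation of the
Laplacian of a simplex, with weighing matrices as coefficients. When all of them
equal $(1)$, it gives the signed Johnson graphs with two eigenvalues studied in
\cite{FGHP}.

\begin{lemma}\label{l:ext}
Let $W_1,\dots,W_s$ be weighing matrices of weights $w_1,\dots,w_s$. Let $D$ be
the product of their orders, and $\sigma=w_1+\dots+w_s$.
\begin{itemize}
\item[\rm(i)] There is a weighing matrix of weight $\sigma$ and order
$2^{s-1}D$.
\item[\rm(ii)] For $1\le t\le s$, there is a symmetric matrix $G$ with
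$G^2=\sigma G$ and with off-diagonal entries in $\{0,\pm1\}$, which has $D$ rows
for each $t$-subset $A$ of $\{1,\dots,s\}$. The diagonal entry in these rows is
$\sum_{i\in A}w_i$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $X_i=I\otimes\dots\otimes W_i\otimes\dots\otimes I$, of order $D$. Then
$X_i$ commutes with all $X_j$ and $X_j^T$, and $X_iX_i^T=w_iI$. Let $E_i$ be the
matrix of the map $u\mapsto e_i\wedge u$ on the exterior algebra of $\R^s$, in
the standard basis indexed by the subsets of $\{1,\dots,s\}$. Then
$E_iE_j+E_jE_i=0$ and $E_iE_j^T+E_j^TE_i=\delta_{ij}I$. So
$\partial=\sum_iE_i\otimes X_i$ satisfies
$$\partial^2=0,\qquad \partial\partial^T+\partial^T\partial=\sigma I .$$

(i) The symmetric matrix $\partial+\partial^T$ is flat, has square $\sigma I$,
and interchanges the subsets of even and of odd size. Take its submatrix with
even rows and odd columns.

(ii) We have
$(\partial\partial^T)^2=\partial(\sigma I-\partial\partial^T)\partial^T
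=\sigma\partial\partial^T$, and $\partial\partial^T$ preserves the size of
subsets. Let $G$ be its restriction to the $t$-subsets. The $D\times D$
submatrix in position $(A,A')$ is $\sum_{i\in A}w_iI$ if $A=A'$. It is the flat
matrix $\pm X_iX_j^T$ if $A\setminus A'=\{i\}$ and $A'\setminus A=\{j\}$, and it
is zero otherwise.
\end{proof}

\begin{lemma}\label{l:weigh}
For all positive integers $w$ and $N$, there is a weighing matrix of weight $w$
whose order $D$ has $\nu(D)\le3$ and has odd part prime to $N$.
\end{lemma}
\begin{proof}
For a prime $q$, there is a weighing matrix of weight $q^2$ and order $q^2+q+1$
\cite{WW}. There is another one of order $q^2+1$ if $q$ is odd (Paley's
conference matrix), and of order $4$ if $q=2$. The two orders are coprime, so
direct sums give every large order, and in particular one prime to $2N$. By
Kronecker products, every positive square is the weight of a matrix of order
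prime to $2N$. Write $w$ as a sum of at most four positive squares, and apply
Lemma~\ref{l:ext}(i).
\end{proof}

\begin{proposition}\label{p:real}
\begin{itemize}
\item[\rm(i)] For all $a,b\ge1$, there is an $(a,b)$-block of order
$\binom{a+b}b$ without loops.
\item[\rm(ii)] Let $a=a_0w+1$ and $b=b_0w$, where $a_0,b_0,w$ are positive
integers, and let $s=a_0+b_0$. There is an $(a,b)$-block of order
$\binom s{b_0}D$ with $\binom{s-1}{b_0-1}D$ loops, where $\nu(D)\le3s$ and the
odd part of $D$ is prime to $ab$.
\end{itemize}
\end{proposition}
\begin{proof}
In both cases we take $G-bI$, where $G$ comes from Lemma~\ref{l:ext}(ii) with
$\sigma=a+b$. For (i), use $a+b$ matrices equal to $(1)$, and $t=b$. For (ii),
use $s$ matrices from Lemma~\ref{l:weigh}, of weights $w+1,w,\dots,w$, and
$t=b_0$. The diagonal entry of $G$ is then $b+1$ if $1\in A$, and $b$ otherwise.
\end{proof}

\subsection{Blocks for odd primes}
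In this subsection $p$ is odd, so the signs of the exterior algebra are not
available.

\begin{lemma}\label{l:cons}
There is a positive multiple $w$ of $p$ such that weighing matrices of weights
$w$ and $w+1$ both exist.
\end{lemma}
\begin{proof}
Every prime $q\equiv1\pmod p$ is a weight. Indeed, let $\chi$ be a character of
order $p$ of $\F_q^*$, with $\chi(0)=0$. Take the generalized conference matrix
$(\chi(\det(x,y)))$, where $x,y$ run over representatives of the points of the
projective line.

Next we show that if $x$ and $y$ are weights, then so is $p(x+y)$. Here $0$ is
allowed, as the weight of a zero matrix. Following Butson \cite{Butson}, take a
nonsquare $\eta\in\F_p$, and define Hadamard matrices $A_1,\dots,A_4$ of order
$p$ whose $(s,t)$ entries are, respectively,
$$\zeta^{t^2+2st},\qquad \zeta^{\eta t^2+2\eta st+(\eta-1)s^2},\qquad
\zeta^{2st},\qquad \zeta^{2st+(1-1/\eta)s^2}.$$
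Put $g=\sum_t\zeta^{t^2}$, so that $\sum_t\zeta^{\eta t^2}=-g$. Completing the
square gives $(A_1A_3^*)_{ss'}=g\zeta^{-(s-s')^2}=-(A_2A_4^*)_{ss'}$. Let $X$
and $Y$ be weighing matrices of weights $x$ and $y$. After replacing them by
$X\otimes I$ and $I\otimes Y$, they have the same order and commute. Then
$$\begin{pmatrix}A_1\otimes X&A_2\otimes Y\\
A_3\otimes Y^*&A_4\otimes X^*\end{pmatrix}$$
is a weighing matrix of weight $p(x+y)$.

By induction, $p^uN$ is a weight whenever $N$ is a sum of at most $2^u$ weights.
Fix a prime $q_0\equiv1\pmod p$. Its powers, including $1$, are weights, and
every $N\ge1$ is a sum of at most $q_0(1+\log_2N)$ of them. By Linnik's theorem,
the least prime of the form $p^uN+1$ has $\log N=O(u)$. So for large $u$ we can
take $w=p^uN$.
\end{proof}

Fix such a $w$. Fix also a multiple $E$ of $w$ that is the order of weighing
matrices of both weights.

\begin{proposition}\label{p:odd}
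Let $m>E$, and let $z>m+1$ be a prime. There is an $(mw,w)$-block of order
$(m+1)Ez$ without loops, and there is one of order $mEz$ with $wEz$ loops.
\end{proposition}
\begin{proof}
For $0\le i\le m$, split $\{0,\dots,E-1\}\times\Z_z$ into the $z$ lines
$\{(s,y+is):0\le s<E\}$, $y\in\Z_z$, of slope $i$. Lines of different slopes
share at most one point. Let $X_i$ be the direct sum, over the lines of slope
$i$, of weighing matrices of order $E$ and weight $w_i\in\{w,w+1\}$. For
$i\ne j$, a column of $X_i$ and a column of $X_j$ have at most one nonzero
position in common, so $X_i^*X_j$ is flat. For any set of slopes, the matrix
$G=(X_i^*X_j)_{i,j}$ satisfies $G^2=(\sum w_i)G$ and has the matrices $w_iI$ on
its diagonal. Thus $G-wI$ is an $(mw,w)$-block whenever $\sum w_i=(m+1)w$. For
the first block, use $m+1$ slopes of weight $w$. For the second, use $w$ slopes
of weight $w+1$ and $m-w$ slopes of weight $w$.
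\end{proof}

\section{Graphs}\label{s:graphs}
\subsection{Double covers}
We can now prove the main result. The pair $(a,b)$ is chosen so that $a-b$ is
divisible by a higher power of $2$ than the orders of the blocks. The odd primes
are then handled by the choice of $h$.

\begin{theorem}\label{th:main}
The quotients $a/b$ of the $2$-realizable pairs $(a,b)$ are dense in
$(0,\infty)$.
\end{theorem}
\begin{proof}
Fix $b_0=2^j$ with $j\ge1$, and an odd $a_0\ge1$ such that $d=a_0-b_0$ has
$|d|\ge3$. The quotients $a_0/b_0$ are dense in $(0,\infty)$. Let $s=a_0+b_0$,
and let $R$ be the product of the odd primes not exceeding $s$. For a large
integer $e$, choose $w$ with
$$2^eR\le w<2^{e+1}R,\qquad dw\equiv-1\pmod{2^e},\qquad
\gcd\big(w(a_0w+1),R\big)=1 .$$
This is possible because $d$ is odd, and each prime factor of $R$ excludes at
most two residues. Put $a=a_0w+1$ and $b=b_0w$. Then $2^e\mid a-b$, and $a/b$
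tends to $a_0/b_0$ as $e\to\infty$. It suffices to show that $(a,b)$ is
$2$-realizable for large $e$. We use the blocks of Proposition~\ref{p:real}, for
which
$$n_0=\binom{a+b}b,\qquad \ell=\binom{s-1}{b_0-1}D,\qquad
\frac{n_1}\ell=\frac s{b_0}.$$

\emph{The prime $2$.} By Kummer's theorem, $\nu(n_0)$ is the number of carries
in the binary addition of $a$ and $b$. The lowest $e$ digits of $a$ and $b$
agree, so one of these positions produces a carry exactly when its digit is $1$.
These digits are the first $e$ digits of the $2$-adic integer $-b_0/d$. This
number is not in $\Z$, so its expansion does not end in an infinite string of
ones. Hence the number $z_e$ of zeros among its first $e$ digits tends to
infinity with $e$. Since $a+b\le2^{e+1}sR$, the higher positions produce at most
$\log_2(2sR)$ carries. So for large $e$ we have
\begin{equation}\label{eq:two}
\nu(n_0)\le e-z_e+\log_2(2sR)\le e-j,\qquad \nu(\ell)\le s+3s\le e .
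\end{equation}

\emph{The odd primes.} Write the odd part of $\ell n_0$ as $N_1N_2$, where $N_1$
is prime to $ab$ and every prime factor of $N_2$ divides $ab$. No odd prime
divides both $\ell$ and $ab$, by the choice of $w$ and the property of $D$. So
the odd part of $\ell$ divides $N_1$. The congruences
$$h\equiv0\pmod{2^e},\qquad hab+a-b\equiv0\pmod{N_1},\qquad
hb_0\equiv s\pmod{N_2}$$
have pairwise coprime moduli, and each is solvable. By Lemma~\ref{l:had},
infinitely many orders $h$ of Hadamard matrices satisfy all three.

For such an $h$, the number $v=hab+a-b$ is divisible by $2^eN_1$, and hence by
$\ell$. Moreover,
$$v\Big(h-\frac{n_1}\ell\Big)=\frac v{b_0}\,(hb_0-s)$$
is divisible by $2^{e-j}N_1N_2$, and hence by $n_0$. In both cases we used
\eqref{eq:two}. So \eqref{eq:div} holds, and Proposition~\ref{p:glue} applies.
\end{proof}

\begin{corollary}\label{c:main}
Let $\rho>0$ be real. There are sequences, of orders tending to infinity, of
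\begin{itemize}
\item[\rm(i)] $(n,2,c)$-covers with $\theta/|\tau|\to\rho$;
\item[\rm(ii)] SRGs with $k=2\mu$ in which the smallest eigenvalue divided by
the second largest tends to $-\rho$;
\item[\rm(iii)] equiangular tight frames of $n$ vectors in $\R^d$ with
$n/d\to1+\rho$.
\end{itemize}
\end{corollary}
\begin{proof}
Take $2$-realizable pairs with $a/b\to\rho$, and a large $h$ for each. This
gives (i). Let $S$ be the corresponding Seidel matrix. Switch $S$ so that the
off-diagonal entries of its first row are $+1$, and delete the first row and
column. As for any regular two-graph \cite{BVM}, the entries $-1$ then define an
SRG. Its restricted eigenvalues are $hb/2$ and $-ha/2$, and its parameters are
$$\Big((ha-1)(hb+1),\ \frac{h^2ab}2,\ \frac{h^2ab}4-\frac{h(a-b)}2,\
\frac{h^2ab}4\Big).$$
This gives (ii). The matrix $I+S/(hb+1)$ has unit diagonal, off-diagonal entries
of constant modulus, and only one nonzero eigenvalue, $1+(ha-1)/(hb+1)$. So it
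is the Gram matrix of an ETF, and this eigenvalue equals $n/d$.
\end{proof}

\begin{remark}
Here is a family with a limit of small height. If $C$ is Paley's symmetric
conference matrix of order $26$, then $L=C+I$ is a $(6,4)$-block with
$n_1=\ell=26$. Proposition~\ref{p:real}(i) gives $n_0=210$. The conditions
\eqref{eq:div} hold when $h\equiv1\pmod{1365}$, for instance when $h=2^{12t}$.
So for all large $t$ there are a DR graph with intersection array
$$\{(6h-1)(4h+1),\,12h^2,\,1;\ 1,\,12h^2,\,(6h-1)(4h+1)\}$$
and an SRG with parameters $((6h-1)(4h+1),12h^2,6h^2-h,6h^2)$. The redundancy of
the corresponding ETFs tends to $5/2$.
\end{remark}

\subsection{Covers of odd prime index}
\begin{theorem}\label{th:odd}
For every odd prime $p$, there is a $w$ such that $(mw,w)$ is $p$-realizable for
all $m$ in an infinite arithmetic progression. In particular, each such $m$ is a
limit of ratios of $(n,p,c)$-covers.
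\end{theorem}
\begin{proof}
Take $w$ and $E$ as in Proposition~\ref{p:odd}, so that $p\mid w\mid E$. Let
$m>1$ satisfy $m\equiv1\pmod{4E}$, and let $z>m+1$ be a prime. For the two
blocks of that proposition we have $v=wy$, where $y=hmw+m-1$, and
\eqref{eq:div} reads
$$Ez\mid y,\qquad (m+1)Ez\mid y(hw-m).$$
Write $m+1=2m'$. The numbers $2E$, $z$ and $m'$ are pairwise coprime, $mw$ is
invertible modulo $z$, and $w$ is invertible modulo $m'$. By Lemma~\ref{l:had},
infinitely many orders $h$ of Hadamard matrices satisfy
$$h\equiv0\pmod{2E},\qquad hmw+m-1\equiv0\pmod z,\qquad hw\equiv m\pmod{m'}.$$
For these, $2Ez\mid y$ and $m'\mid hw-m$. So Proposition~\ref{p:glue} applies.
\end{proof}

\subsection{Covers from ovoids}
An \emph{ovoid} of the hyperbolic quadric $Q^+(7,q)$ is a set of $q^3+1$
pairwise nonorthogonal points of the quadric. Ovoids exist if $q$ is even or
$q\equiv0,2\pmod3$ \cite{Kantor}, and if $q$ is prime \cite{CKW}. The adjacency
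rule below is modelled on that of de Caen and Fon-Der-Flaass \cite{dCF}. The
vertices with $i=0$ induce the cross product graph of Brouwer and Pasechnik
\cite{BP}.

\begin{theorem}\label{th:ovoid}
If $Q^+(7,q)$ has an ovoid, then there is a DR graph on $q^7$ vertices with
intersection array $\{q^4-1,q^4-q,1;1,q,q^4-1\}$. Its eigenvalues are $q^4-1$,
$q^2-1$, $-1$ and $-q^2-1$.
\end{theorem}
\begin{proof}
Write the quadratic form as $\xi_0\xi_1+x\cdot y$ on vectors $(\xi_0,x,y,\xi_1)$
with $x,y\in\F_q^3$, in such a way that $(0,0,0,1)$ belongs to the ovoid. The
other $q^3$ points of the ovoid have the form $(1,x,y,-x\cdot y)$. The polar
form takes the value $-(x-x')\cdot(y-y')$ on two of them. So their $x$-parts are
distinct, and $y=f(x)$ for a map $f\colon\F_q^3\to\F_q^3$ with
\begin{equation}\label{eq:f}
(x-x')\cdot\big(f(x)-f(x')\big)\ne0\qquad\text{for all }x\ne x'.
\end{equation}
For $P=(x,i)$ and $Y=(y,j)$ in $\F_q^3\times\F_q$, put
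$$\phi(P,Y)=x\times y+jf(x)-if(y),$$
where $\times$ is the cross product. Then $\phi(Y,P)=-\phi(P,Y)$ and
$\phi(P,P)=0$. The vertices of our graph are the pairs $(P,z)$ with
$z\in\F_q^3$. We join $(P,z)$ and $(P',z')$ when $P\ne P'$ and
$z'-z=\phi(P,P')$. This is a $q^3$-fold cover of the complete graph on $q^4$
points.

Let $P=(x,i)$ and $P'=(x',i')$ be distinct, and put $u=x-x'$. We claim that
$$\psi(Y)=\phi(P,Y)+\phi(Y,P')
=u\times y+j\big(f(x)-f(x')\big)-(i-i')f(y)$$
takes every value in $\F_q^3$ exactly $q$ times. If $i=i'$, then $u\ne0$ and
$\psi$ is linear in $(y,j)$. Its image contains $u^\perp$ and $f(x)-f(x')$, so
it is onto by \eqref{eq:f}. If $i\ne i'$, then for fixed $j$ and $y\ne y'$ we
have
$$(y-y')\cdot\big(\psi(y,j)-\psi(y',j)\big)
=-(i-i')\,(y-y')\cdot\big(f(y)-f(y')\big)\ne0 .$$
So $y\mapsto\psi(y,j)$ is a bijection for each $j$. This proves the claim.

The common neighbors of $(P,z)$ and $(P',z')$ correspond to the $Y\ne P,P'$ with
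$\psi(Y)=z'-z$. Since $\psi(P)=\psi(P')=\phi(P,P')$, there are exactly $q$ of
them when the two vertices are not adjacent. So the graph is a
$(q^4,q^3,q)$-cover.
\end{proof}

\begin{remark}
For odd $q$, no coset graph of an additive code has this array. Indeed, in a
Cayley graph of an abelian group, the paths $g=s+s'$ of length two come in pairs
unless $s=s'$. If $c_2$ is odd, then every element at distance two from $0$ is
twice a generator, so there are at most as many such elements as generators.
Here there are $q^3-1$ times as many.
\end{remark}

\section{Conclusion and open problems}\label{s:concl}
We have determined the set of limiting eigenvalue ratios of distance-regular
double covers of complete graphs: it is all of $[0,\infty]$. We have also found
infinitely many new families of covers for each odd prime index, and an explicit
family related to ovoids. All these graphs are imprimitive. The existence of the
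primitive graphs with arrays
$\{2^{2m+1}+1,2^{2m+1}-2,2^{2m}-1;1,2,2^{2m}-1\}$, $m\ge3$, asked about in
\cite{SKS}, remains open.

Is the set of limiting ratios also $[0,\infty]$ for every index $r\ge3$? For
prime $r$, Proposition~\ref{p:glue} reduces this to finding suitable blocks. The
graphs of Theorems~\ref{th:main} and~\ref{th:odd} are very large, because they
depend on Theorem~\ref{th:dec}. Direct decompositions should give much smaller
ones. Finally, covers with parameters $(q^{2s},q^{2s-1},q)$ exist for all $s$
when $q$ is even \cite{dCF}. We do not know of any with $q$ odd and $s\ge3$.

\end{document}
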